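\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf
A short proof of the point classification\\
of Kolmogorov backward equations\\ with power diffusivity
\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
Koval, Dos Santos Cardoso-Bihlo and Popovych described all point transformations
between the equations $u_t+xu_y=|x-\alpha|^\beta u_{xx}$.
We give a short self-contained proof of their theorem,
including the exceptional exponents.
A chain-rule identity determines the form of the transformations,
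a comparison of residues determines which equations are similar,
and three elementary integrations give all the point symmetry pseudogroups.
The equivalence groups and the complete group classifications are then read off from the answer.
The proof needs no normalized superclass, no automorphisms of Lie algebras
and no infinitesimal determining equations.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The equation $u_t+xu_y=u_{xx}$ goes back to Kolmogorov's work on Brownian motion~\cite{kolm1934},
and its analogues with variable diffusivity occur in the pricing of Asian options~\cite{baru2001}.
We consider the class~$\mathcal F$ and its gauged counterpart~$\mathcal F'$,
which consist of the equations
\[
\mathcal F_{\alpha\beta}\colon\ u_t+xu_y=|x-\alpha|^\beta u_{xx}
\qquad\mbox{and}\qquad
\mathcal F'_\beta\colon\ u_t+xu_y=|x|^\beta u_{xx},
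\]
respectively, where $\alpha,\beta\in\mathbb R$.
After a preliminary study of their Lie symmetries in~\cite{zhan2020},
Koval, Dos Santos Cardoso-Bihlo and Popovych~\cite{KCP} found the equivalence groupoids of both classes,
that is, all point transformations between their equations.
This theorem is assembled in \cite[Section~9]{KCP}
and includes the point symmetry pseudogroup~$G_\beta$ of every equation~$\mathcal F'_\beta$.
The same paper gives the equivalence groups and the group classifications of the two classes.
Our purpose is to prove these results more simply.
We do not revisit the Lie reductions and exact solutions constructed in~\cite{KCP}.

The existing proof starts from the equivalence groupoid of a class of ultraparabolic equations
with five arbitrary functions.
That groupoid is described in \cite[Theorem~1]{KBP}, where the proof is deferred to another paper.
The pseudogroups~$G_0$ and~$G_2$ are derived from it in~\cite{KBP} and~\cite{KP}.
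For generic~$\beta$, one first solves the infinitesimal determining equations,
then identifies the essential Lie invariance algebra and takes its automorphism group from the literature,
and finally obtains~$G_\beta$ by combining Hydon's algebraic method~\cite{hydo2000} with the direct method
\cite[Sections~5 and~8.1]{KCP}.

Our proof stays within the direct method~\cite{king1998} and uses only calculus.
In Section~\ref{sec:Groupoids}, we apply the operator of the source equation
to the relation that defines the new unknown function.
This avoids solving for the transformed derivatives,
and the resulting Lemma~\ref{lem:Form} replaces the theorem on the superclass.
We then reduce both exponents to the range $(-\infty,5/2]$,
where one residue decides the equivalence problem and the generic pseudogroup follows in a few lines.
Since the finite transformations are found first, there is no further system of determining equations to solve.
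The equivalence groups in Section~\ref{sec:Groups} are obtained by varying the parameters,
and the Lie invariance algebras in Section~\ref{sec:Lie} by differentiating at the identity.

Several ingredients come from earlier work.
The conditions in Lemma~\ref{lem:Form} are a special case of those stated in \cite[Theorem~1]{KBP}.
The involution~$\mathscr J$ and the relation~\eqref{eq:Quintic} below are taken from~\cite{KCP}.
The integration for $\beta=2$ is essentially that of~\cite{KP}.
For $\beta=0$ we shorten the integration of~\cite{KBP}
by working from the start with the shifted variables and the quadratic form that appear in its final formula.
In probabilistic terms, our chain-rule identity is It\^o's formula and division by a solution is a Doob transformation;
see \cite{deho2026,deve2019} for their role in the symmetry analysis of Kolmogorov equations.

All transformations are smooth and local.
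They are considered on small connected neighborhoods of points
at which the source and target diffusivities are smooth and nonzero.
As usual, a point transformation maps one equation to another
if its second prolongation, wherever it is defined, identifies the corresponding hypersurfaces in the space of 2-jets.

\section{Equivalence groupoids}\label{sec:Groupoids}

The first step works for any nonvanishing diffusivities $A(x)$ and $\tilde A(\tilde x)$. Put
\[
V:=\p_t+x\p_y,\qquad L:=V-A\p_x^2,\qquad
\tilde L:=\p_{\tilde t}+\tilde x\p_{\tilde y}-\tilde A\p_{\tilde x}^2.
\]

\begin{lemma}\label{lem:Form}
A point transformation maps the equation $Lu=0$ to the equation $\tilde L\tilde u=0$ if and only if it has the form
\begin{gather}\label{eq:Form}
\tilde t=T(t,y),\quad \tilde x=X=\frac{VY}{VT},\quad \tilde y=Y(t,y),\quad
\tilde u=\frac{u+f(t,x,y)}{h(t,x,y)},
\end{gather}
where $VT$, $h$ and $\Delta:=T_tY_y-T_yY_t$ do not vanish, and
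\begin{gather}
AX_x^2=\tilde A(X)\,VT,\label{eq:Symbol}\\
Lf=Lh=L(hX)=0.\label{eq:Solutions}
\end{gather}
\end{lemma}

\begin{proof}
Let a transformation with components $T$, $X$, $Y$, $U$, each depending on $(t,x,y,u)$,
map the first equation to the second.
Put $D:=\p_x+u_x\p_u$ and $M:=V-AD^2$, treating $u$ and~$u_x$ as independent coordinates.
For any function $F(t,x,y,u)$,
\[
L\big(F(t,x,y,u(t,x,y))\big)=MF+F_uLu,
\]
and both $DF$ and $MF$ depend only on $(t,x,y,u,u_x)$.
Apply~$L$ to the relation $U=\tilde u(T,X,Y)$.
On the jets with $Lu=0$, this gives
\begin{gather}\label{eq:Chain}
MU=\tilde u_{\tilde t}MT+\tilde u_{\tilde x}MX+\tilde u_{\tilde y}MY
-A\sum_{i,j=1}^3\tilde u_{ij}\,DZ^i\,DZ^j,
\end{gather}
where $(Z^1,Z^2,Z^3):=(T,X,Y)$ and $(\tilde u_{ij})$ is the Hessian of~$\tilde u$.

Since $A\tilde A\ne0$, neither equation restricts 1-jets.
The target equation also allows us to vary $\tilde u_{\tilde t\tilde t}$ and $\tilde u_{\tilde y\tilde y}$
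with the 1-jets fixed.
Hence $DT=DY=0$ for an open set of values of~$u_x$, so $T$ and~$Y$ depend only on $(t,y)$.
The Jacobian of $(T,X,Y)$ along the graph of~$u$ is now $\Delta\,DX$, so both factors are nonzero,
and $\tilde u_{\tilde x}=DU/DX$.
Eliminating $\tilde u_{\tilde x\tilde x}$ by the target equation turns~\eqref{eq:Chain} into
\[
MU-\frac{DU}{DX}MX=(VT-\rho)\tilde u_{\tilde t}+(VY-\rho X)\tilde u_{\tilde y},
\qquad \rho:=\frac{A\,(DX)^2}{\tilde A(X)}\ne0.
\]
Fix $(t,x,y,u,u_x)$ and vary $(u_t,u_y)$.
Then $(\tilde t,\tilde x,\tilde y,\tilde u,\tilde u_{\tilde x})$ stays fixed.
The first prolongation is a local diffeomorphism, so $(\tilde u_{\tilde t},\tilde u_{\tilde y})$ fills an open set.
Therefore
\[
VT=\rho,\qquad VY=\rho X,\qquad DX\,MU=DU\,MX.
\]
The first two equalities give $X=VY/VT$, hence $X_u=0$, and then~\eqref{eq:Symbol}.
The coefficient of~$u_x^2$ in the third gives $U_{uu}=0$. This proves~\eqref{eq:Form}.

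Finally, for any transformation satisfying~\eqref{eq:Form} and~\eqref{eq:Symbol},
applying~$L$ to $u=h\tilde u(T,X,Y)-f$ yields
\[
Lu=h\,(VT)\,\tilde L\tilde u+\big(L(hX)-XLh\big)\tilde u_{\tilde x}+(Lh)\tilde u-Lf.
\]
Thus the two equations correspond to each other exactly when~\eqref{eq:Solutions} holds.
\end{proof}

By Lemma~\ref{lem:Form} with $h=1$ and $h=x$, respectively, the transformations
\begin{gather*}
\mathscr S(c)\colon\ (t,x,y,u)\mapsto(t,\,x+c,\,y+ct,\,u),\\
\mathscr J\colon\ (t,x,y,u)\mapsto(y\sgn x,\,1/x,\,t\sgn x,\,u/x)
\end{gather*}
map $\mathcal F_{\alpha\beta}$ to $\mathcal F_{\alpha+c,\beta}$ and $\mathcal F'_\beta$ to $\mathcal F'_{5-\beta}$.
The second one is an involution.
We can now state and prove the main theorem.

\begin{theorem}[\cite{KBP,KCP,KP}]\label{thm:Main}
(i) A point transformation~$\Phi$ maps $\mathcal F'_\beta$ to $\mathcal F'_{\tilde\beta}$ if and only if
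either $\tilde\beta=\beta$ and $\Phi\in G_\beta$, or $\tilde\beta=5-\beta$ and $\Phi\in\mathscr JG_\beta$.
Thus the class~$\mathcal F'$ is semi-normalized.
Moreover, $G_{5-\beta}=\mathscr JG_\beta\mathscr J$, so the following items determine~$G_\beta$ for every~$\beta$.
In them, $f$~is any solution of~$\mathcal F'_\beta$, and $a$, $b$, $c$, $d$, $p$, $\sigma$, $\lambda_i$
are constants with $p\sigma\ne0$.

(ii) If $\beta\notin\{0,2,5/2,3,5\}$, the elements of~$G_\beta$ are
\begin{gather}\label{eq:Generic}
\tilde t=|p|^{2-\beta}t+\lambda_0,\quad \tilde x=px,\quad
\tilde y=p|p|^{2-\beta}y+\lambda_1,\quad \tilde u=\sigma(u+f).
\end{gather}
The elements of~$G_{5/2}$ are the transformations~\eqref{eq:Generic} and their compositions with~$\mathscr J$.

(iii) The elements of~$G_2$ are
\begin{gather}\label{eq:G2}
\tilde t=t+\lambda_0,\quad \tilde x=\frac{ad-bc}{(cy+d)^2}x,\quad \tilde y=\frac{ay+b}{cy+d},\quad
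\tilde u=\sigma\exp\Big(\frac{cx}{cy+d}\Big)(u+f),
\end{gather}
where $ad-bc=\pm1$.

(iv) The elements of~$G_0$ are
\begin{gather}\label{eq:G0}
\tilde t=\frac{at+b}w,\quad \tilde x=\frac{\hat x-3r\hat y}w,\quad \tilde y=\frac{\hat y}{w^3},\quad
\tilde u=\sigma w^2{\rm e}^{Q-m}(u+f),
\end{gather}
where $ad-bc=1$ and
\begin{gather*}
w=ct+d,\quad r=c/w,\quad \psi=\lambda_3t^3+\lambda_2t^2+\lambda_1t+\lambda_0,\quad
\hat x=x+\psi',\quad \hat y=y+\psi,\\
Q=r\hat x^2-3r^2\hat x\hat y+3r^3\hat y^2,\quad
m=3\lambda_3(tx-y)+\lambda_2x+3\lambda_3^2t^3+3\lambda_2\lambda_3t^2+\lambda_2^2t.
\end{gather*}
\end{theorem}

\begin{proof}
Conjugation by~$\mathscr J$ takes $G_\beta$ to~$G_{5-\beta}$.
It preserves the form~\eqref{eq:Generic}, replacing $(\beta,p)$ by $(5-\beta,1/p)$.
We may therefore compose~$\Phi$ with~$\mathscr J$ on either side and assume that $\beta,\tilde\beta\leqslant5/2$.
It remains to show that then $\tilde\beta=\beta$, and to find~$\Phi$.

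Write~$\Phi$ in the form~\eqref{eq:Form}. Since $X_x=\Delta/(VT)^2$, the condition~\eqref{eq:Symbol} implies
\begin{gather}\label{eq:Quintic}
|Y_t+xY_y|^{\tilde\beta}\,|T_t+xT_y|^{5-\tilde\beta}=\Delta^2|x|^\beta.
\end{gather}
For fixed $(t,y)$, its logarithmic derivative in~$x$ is an identity between rational functions,
\begin{gather}\label{eq:Poles}
\frac{\tilde\beta\,Y_y}{Y_t+xY_y}+\frac{(5-\tilde\beta)T_y}{T_t+xT_y}=\frac\beta x.
\end{gather}
The denominators on the left have no common zero because $\Delta\ne0$.
If $T_y\ne0$, the left-hand side has a pole with residue $5-\tilde\beta\geqslant5/2\geqslant\beta$.
This forces $\beta=\tilde\beta=5/2$ and $T_t=Y_y=0$.
The alternatives $T_y=0$ and $T_t=Y_y=0$ are closed and mutually exclusive, so one of them holds on the whole domain.
In the second case we replace~$\Phi$ by $\mathscr J\circ\Phi$, whose $t$-component is~$\pm Y$.
This accounts for the additional elements of~$G_{5/2}$.

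From now on $T=T(t)$, and hence $Y_y\ne0$.
Then~\eqref{eq:Poles} says that $\tilde\beta=\beta$ and $\beta Y_t=0$, which proves~(i).
Put $p:=X_x=Y_y/T_t$, which is so far a function of $(t,y)$, and $g:=\ln|h|$.
If $\beta\ne0$, we have $Y=Y(y)$ and $X=px$.
For every~$\beta$, the conditions of Lemma~\ref{lem:Form} now amount to $Lf=0$ and
\begin{gather}\label{eq:Reduced}
T_t=|p|^{2-\beta},\qquad VX=2p|x|^\beta g_x,\qquad Vg=|x|^\beta(g_{xx}+g_x^2).
\end{gather}
These conditions are also sufficient, so we only have to solve~\eqref{eq:Reduced}.

\medskip\noindent
{\it The case $\beta\ne0,2$.}
By the first equation, $p$ depends only on~$t$.
Also $|p|^{3-\beta}=|Y_y|$ depends only on~$y$, so $p$ is constant.
Then $VX=0$, and the other two equations give $g_x=0$ and $g_t+xg_y=0$.
Hence $g$ is constant, and we obtain~\eqref{eq:Generic}.

\medskip\noindent
{\it The case $\beta=2$.}
Here $T_t=1$ and $p=Y_y=\pm w^{-2}$ for some function $w=w(y)$.
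The second equation gives $g=-xw'/w+k(t,y)$, and the third becomes
\[
k_t+xk_y=x^2w''/w.
\]
Thus $k$ is constant and $w=cy+d$, and we obtain~\eqref{eq:G2}.

\medskip\noindent
{\it The case $\beta=0$.}
Here $w:=1/p$ depends only on~$t$, with $T_t=w^{-2}$ and $Y_y=w^{-3}$.
Hence $Y=\hat y/w^3$, where $\hat y:=y+\psi(t)$ for some function~$\psi$.
Put $\hat x:=V\hat y=x+\psi'$ and $r:=w'/w$.
Then $X=(\hat x-3r\hat y)/w$, and the second equation reads
\[
2g_x=\psi''-4r\hat x+3(r^2-r')\hat y.
\]
Differentiating the third equation twice in~$x$ gives $Vg_{xx}+2g_{xy}=2g_{xx}^2$,
that is, $-2r'+3(r^2-r')=8r^2$.
Therefore $w''/w=r'+r^2=0$, so $w=ct+d$ and $T=(at+b)/w$ with $ad-bc=1$.

Let $Q:=r\hat x^2-3r^2\hat x\hat y+3r^3\hat y^2$.
Using $Vr=-r^2$, $V\hat y=\hat x$ and $V\hat x=\psi''$, we find
\[
Q_x=2r\hat x-3r^2\hat y,\qquad VQ=\psi''Q_x-Q_x^2.
\]
The second equation is now $g_x=\frac12\psi''-Q_x$, so we can write
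\[
g=m-Q-2\ln|w|,\qquad m=\tfrac12\psi''x+k(t,y).
\]
The third equation becomes $Vm=\frac14(\psi'')^2$, or
\[
k_t=\tfrac14(\psi'')^2,\qquad k_y=-\tfrac12\psi'''.
\]
This pair is solvable exactly when $\psi''''=0$.
It then gives the function~$m$ of item~(iv), up to a constant that is absorbed in~$\sigma$,
and we obtain~\eqref{eq:G0}.
\end{proof}

Since $\mathscr S(-\alpha)$ maps $\mathcal F_{\alpha\beta}$ to~$\mathcal F'_\beta$,
the theorem also describes the groupoid of the class~$\mathcal F$.

\begin{corollary}\label{cor:F}
The point transformations from $\mathcal F_{\alpha\beta}$ to $\mathcal F_{\tilde\alpha\tilde\beta}$
are the compositions $\mathscr S(\tilde\alpha)\circ\Phi\circ\mathscr S(-\alpha)$
with $\Phi$ as in Theorem~\ref{thm:Main}(i).
They exist exactly when $\tilde\beta\in\{\beta,5-\beta\}$.
\end{corollary}

\begin{remark}
For $n=3,5$, the pseudogroups are written in~\cite{KCP} for the diffusivity $x^n$ instead of~$|x|^n$.
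By Lemma~\ref{lem:Form}, the involution $(t,x,y,u)\mapsto(y,1/x,t,u/x)$ exchanges the diffusivities $x^n$ and~$x^{5-n}$.
Hence these pseudogroups consist of the transformations
\[
\tilde t=Y^*,\quad \tilde x=\frac1{X^*},\quad \tilde y=T^*,\quad \tilde u=\frac{u+f}{xX^*h^*}.
\]
Here $T$, $X$, $Y$, $h$ are taken from~\eqref{eq:G2} for $n=3$ and from~\eqref{eq:G0} for $n=5$,
the star means evaluation at $(y,1/x,t)$, and $f$ solves the equation with diffusivity~$x^n$.
\end{remark}

\begin{remark}
Two misprints should be kept in mind when comparing formulas with the arXiv versions of~\cite{KCP,KP}.
The argument of the exponential in~\eqref{eq:G2} is printed there with the opposite sign.
Our sign is forced by $Lh=0$ and agrees with the one-parameter subgroups listed in~\cite{KP}.
In the additional symmetries for $\beta=5/2$ in~\cite{KCP},
the scaling factors of~$t$ and~$y$ should be interchanged, as the relation $X=VY/VT$ shows.
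\end{remark}

\section{Equivalence groups}\label{sec:Groups}

A usual equivalence transformation acts smoothly on the variables and the parameters together.
Its action~$\Phi$ on $(t,x,y,u)$ is independent of the parameters
and maps each equation of the class to the equation with the transformed parameters.
For example, $\mathscr J$ extended by $\tilde\beta=5-\beta$ is an equivalence transformation~$\mathscr J'$ of~$\mathcal F'$.

\begin{corollary}[{\cite[Sections~3 and~4]{KCP}}]\label{cor:Groups}
The elements of the equivalence group~$G^\sim_{\mathcal F}$ are
\begin{gather*}
\tilde t=t+c_0,\quad \tilde x=\epsilon x+c_1,\quad \tilde y=\epsilon y+c_1t+c_2,\quad
\tilde u=c_3u+c_4(tx-y)+c_5x+c_6,\\
\tilde\alpha=\epsilon\alpha+c_1,\quad \tilde\beta=\beta,
\end{gather*}
with $\epsilon=\pm1$ and constants~$c_i$, $c_3\ne0$.
The elements of~$G^\sim_{\mathcal F'}$ are these transformations with $c_1=0$ and without the $\alpha$-component,
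together with their compositions with~$\mathscr J'$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:Main} and Corollary~\ref{cor:F} with $\beta=1$.
For the class~$\mathcal F$, the ratio $X_{xx}/X_x$ equals $-2/(x-\alpha)$ if the factor~$\mathscr J$ occurs, and~$0$ otherwise.
As $X$ does not depend on~$\alpha$, this factor cannot occur.
For the class~$\mathcal F'$, we remove it by composing with~$\mathscr J'$.
In both cases, $\Phi$ takes the form
\[
\tilde t=|p|t+c_0,\quad \tilde x=px+c_1,\quad \tilde y=|p|(py+c_1t)+c_2,\quad \tilde u=\sigma(u+f),
\]
with $c_1=0$ for~$\mathcal F'$.
By Lemma~\ref{lem:Form}, it maps $\mathcal F_{\alpha\beta}$ to $\mathcal F_{\tilde\alpha\tilde\beta}$ if and only if
\[
|p|\,|x-\alpha|^\beta=|px+c_1-\tilde\alpha|^{\tilde\beta},\qquad Vf=|x-\alpha|^\beta f_{xx}.
\]
The first condition with $\beta=0$ gives $p=\pm1$.
It then amounts to $\tilde\beta=\beta$ and, for $\beta\ne0$, to $\tilde\alpha=p\alpha+c_1$.
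The last equality extends to $\beta=0$ by continuity.
The second condition holds for all~$\beta$ exactly when $f_{xx}=Vf=0$.
Writing $f=f^1(t,y)x+f^0(t,y)$, we get $f^1_y=f^0_t=f^1_t+f^0_y=0$, that is, $f\in\langle1,x,tx-y\rangle$.
\end{proof}

\section{Classification of Lie symmetries}\label{sec:Lie}

Let $\mathfrak g_\beta$ be the maximal Lie invariance algebra of~$\mathcal F'_\beta$. Put
\[
\mathfrak g^{\rm gen}_\beta:=\langle\p_t,\ \p_y,\ u\p_u,\ \mathcal D^\beta,\ f\p_u\rangle,\qquad
\mathcal D^\beta:=(2-\beta)t\p_t+x\p_x+(3-\beta)y\p_y,
\]
where $f$ ranges over the solutions of~$\mathcal F'_\beta$.

\begin{corollary}[{\cite[Section~5]{KCP}}]\label{cor:Lie}
(i) We have $\mathfrak g_\beta=\mathfrak g^{\rm gen}_\beta$ exactly when $\beta\notin\{0,2,3,5\}$.
In the other cases,
\begin{gather*}
\mathfrak g_2=\mathfrak g^{\rm gen}_2\dotplus\langle2xy\p_x+y^2\p_y-xu\p_u\rangle,\\
\mathfrak g_0=\mathfrak g^{\rm gen}_0\dotplus\big\langle
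t^2\p_t+(tx+3y)\p_x+3ty\p_y-(x^2+2t)u\p_u,\ \ \p_x+t\p_y,\\
\hphantom{\mathfrak g_0=\mathfrak g^{\rm gen}_0\dotplus\big\langle}
2t\p_x+t^2\p_y-xu\p_u,\ \ 3t^2\p_x+t^3\p_y+3(y-tx)u\p_u\big\rangle,\\
\mathfrak g_3=\mathscr J_*\mathfrak g_2,\qquad \mathfrak g_5=\mathscr J_*\mathfrak g_0.
\end{gather*}
The maximal Lie invariance algebra of~$\mathcal F_{\alpha\beta}$ is $\mathscr S(\alpha)_*\mathfrak g_\beta$.

(ii) Both classes have the kernel algebra $\langle\p_t,\p_y,u\p_u,(tx-y)\p_u,x\p_u,\p_u\rangle$.

(iii) Modulo~$G^\sim_{\mathcal F'}$, or modulo the equivalence groupoid of either class,
the Lie symmetry extensions are represented by the two inequivalent equations $\mathcal F'_0$ and~$\mathcal F'_2$.
Modulo~$G^\sim_{\mathcal F}$ there are four of them,
$\mathcal F_{00}$, $\mathcal F_{02}$, $\mathcal F_{03}$ and~$\mathcal F_{05}$.
\end{corollary}

\begin{proof}
The elements of~$\mathfrak g_\beta$ are the velocities at the identity of smooth curves in~$G_\beta$.
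The additional elements of~$G_{5/2}$ have $T_t=0$ and so are not close to the identity.
Near the identity, the constants in \eqref{eq:Generic}--\eqref{eq:G0} are smooth functions
of a finite jet of the transformation at one point, provided that we choose $d>0$ in~\eqref{eq:G2}.
Thus they vary smoothly along such a curve, and so does $f=h\tilde u-u$.
It therefore suffices to differentiate \eqref{eq:Generic}--\eqref{eq:G0} with respect to their parameters.

The family~\eqref{eq:Generic} gives $\mathfrak g^{\rm gen}_\beta$.
In~\eqref{eq:G2} and~\eqref{eq:G0}, the curve $(a,b,c,d)=(1,0,-\varepsilon,1)$ gives the first additional vector field.
The parameters $\lambda_1$, $\lambda_2$, $\lambda_3$ in~\eqref{eq:G0} give the other three,
and the remaining parameters give $\mathfrak g^{\rm gen}_\beta$.
Since $\mathscr J_*\mathfrak g^{\rm gen}_\beta=\mathfrak g^{\rm gen}_{5-\beta}$,
pushing forward by~$\mathscr J$ and~$\mathscr S(\alpha)$ completes the proof of~(i).

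A vector field common to the algebras~$\mathfrak g_\beta$ has $x$-component $\kappa x$ with a constant~$\kappa$,
and its $t$-component is $\kappa(2-\beta)t+{\rm const}$ for every generic~$\beta$. Hence $\kappa=0$.
The common solutions~$f$ were found in the proof of Corollary~\ref{cor:Groups}.
The resulting six vector fields are symmetries of every~$\mathcal F_{\alpha\beta}$, which proves~(ii).
Item~(iii) follows from~(i), Theorem~\ref{thm:Main}(i) and Corollaries~\ref{cor:F} and~\ref{cor:Groups}.
\end{proof}

\section{Conclusion}

The equivalence groupoids, the equivalence groups and the group classifications of~$\mathcal F$ and~$\mathcal F'$
all follow from Lemma~\ref{lem:Form} and a single solution of its conditions.
The proof also shows where the exceptional exponents come from.
The identity~\eqref{eq:Poles} says that the projective map $x\mapsto X$ respects the weights $\beta$ and $5-\beta$
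attached to the points $0$ and~$\infty$.
Exchanging these points gives the involution~$\mathscr J$,
which is a symmetry when the weights are equal, that is, for $\beta=5/2$.
For $\beta=0$ and $\beta=5$, one weight vanishes and the corresponding point is free to move.
When both points are fixed, we have $T_t=|p|^{2-\beta}$ and $|Y_y|=|p|^{3-\beta}$,
and these relations force~$p$ to be constant unless $\beta=2$ or $\beta=3$.

\footnotesize
\begin{thebibliography}{10}\itemsep=0.3ex

\bibitem{baru2001}
Barucci E., Polidoro S. and Vespri V.,
Some results on partial differential equations and Asian options,
{\it Math. Models Methods Appl. Sci.} {\bf 11} (2001), 475--497.

\bibitem{deho2026}
Deh\`o S., De Vecchi F.C., Morando P. and Ugolini S.,
On the relation between transformations of SDEs and of associated Kolmogorov equations,
arXiv:2610.23482.

\bibitem{deve2019}
De Vecchi F.C., Morando P. and Ugolini S.,
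Symmetries of stochastic differential equations using Girsanov transformations,
arXiv:1907.10332.

\bibitem{hydo2000}
Hydon P.E.,
How to construct the discrete symmetries of partial differential equations,
{\it European J. Appl. Math.} {\bf 11} (2000), 515--527.

\bibitem{king1998}
Kingston J.G. and Sophocleous C.,
On form-preserving point transformations of partial differential equations,
{\it J.~Phys.~A} {\bf 31} (1998), 1597--1619.

\bibitem{kolm1934}
Kolmogoroff A.,
Zuf\"allige Bewegungen (zur Theorie der Brownschen Bewegung),
{\it Ann. of Math.} {\bf 35} (1934), 116--117.

\bibitem{KBP}
Koval S.D., Bihlo A. and Popovych R.O.,
Extended symmetry analysis of remarkable (1+2)-dimensional Fokker--Planck equation,
{\it European J. Appl. Math.} {\bf 34} (2023), 1067--1098, arXiv:2205.13526.

\bibitem{KCP}
Koval S.D., Dos Santos Cardoso-Bihlo E. and Popovych R.O.,
Surprising symmetry properties and exact solutions of Kolmogorov backward equations with power diffusivity,
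arXiv:2407.10356.

\bibitem{KP}
Koval S.D. and Popovych R.O.,
Extended symmetry analysis of (1+2)-dimensional fine Kolmogorov backward equation,
{\it Stud. Appl. Math.} {\bf 153} (2024), e12695, arXiv:2402.08822.

\bibitem{zhan2020}
Zhang Z.-Y., Zheng J., Guo L.-L. and Wu H.-F.,
Lie symmetries and conservation laws of the Fokker--Planck equation with power diffusion,
{\it Math. Methods Appl. Sci.} {\bf 43} (2020), 8894--8905.

\end{thebibliography}
\end{document}
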